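\documentclass[letterpaper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{example}{Example}

\def\M{\mathcal{M}}
\def\T{\mathcal{T}}
\def\C{\mathcal{C}}
\def\SD{\mathrm{SD}}
\def\DA{\mathrm{DA}}

\title{Verifiable affirmative action under arbitrary verification protocols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An applicant who meets several published cutoffs at her school needs a protocol to tell which category of seat she should hold. Hu and Zhang (2026) consider two protocols, reserve-first and open-first. They show that each determines the school assignment of an individually rational, strategy-proof, and verifiable mechanism. We ask which other protocols do so. We allow reserves to overlap, and we allow a protocol to be any function of the applicant's type, her score, and all cutoffs of the school. When the type space is rich, a protocol determines a priority-based mechanism if and only if it is equivalent to one in which each type goes through its categories in a fixed order. The mechanism is then deferred acceptance with an explicit choice rule. In the setting of Hu and Zhang no richness condition is needed, and their two mechanisms are the only ones determined by a priority-based protocol common to all schools and types. Counterexamples show that neither the uniqueness of the mechanism nor its dependence on priorities alone can be dropped.
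\end{abstract}

\section{Introduction}\label{sec:intro}

Consider a student whose score meets both the open cutoff and the reserved cutoff of her school. She can see that she deserves admission. She cannot see whether she should be counted against the reserve, although this decides whether another member of her group gets in. Admission systems in China, Brazil, and India publish cutoffs by seat category, so the question arises wherever applicants use these numbers to check the outcome.

\citet{HZ} answer it with a verification protocol. Under the reserve-first protocol, a student who meets both cutoffs expects a reserved seat. Under the open-first protocol, she expects an open seat. Their main result (Theorem 2 there) concerns mechanisms that are individually rational, strategy-proof, and verifiable. With the first protocol, such a mechanism must be a deferred acceptance (DA) mechanism that they call SimRO. With the second, it must assign the same schools as a DA mechanism that they call SimOR.

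The two protocols are an assumption of that analysis, as is the restriction that a student qualifies for at most one reserve. Many other protocols use only public information. A student could compare the cutoffs with each other, use her distance from them, consult the cutoffs of other groups, or react to a reserve being vacant. One would like to know the full range of protocols for which the theorem holds, and which mechanisms they produce.

We let a protocol be any function of a student's type, her score, and the school's cutoffs, and we let students qualify for several reserves. A protocol is \emph{determinate} if it satisfies the conclusion of Hu and Zhang: in every market an individually rational, strategy-proof, and verifiable mechanism exists, and its school assignment is unique. It is \emph{priority-based} if this assignment depends on scores only through the rankings they induce. We prove three results.

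First, every \emph{precedence protocol}, in which each student goes through her categories in an order that does not depend on the values of the cutoffs, is determinate (Theorem~\ref{thm:precedence}). The orders may differ across students and schools. The theorem of Hu and Zhang, including its statements on seat types, is the case of disjoint reserves and a common order.

Second, and this is our main result, the converse holds (Theorem~\ref{thm:main}). Suppose that some type qualifies for no reserve and that each reserve has a type qualifying for it alone. Then a protocol is determinate and priority-based if and only if it is equivalent to a precedence protocol with one order per type. No monotonicity, continuity, or symmetry of the protocol is assumed.

Third, in the setting of Hu and Zhang, where reserves are disjoint and a student consults two cutoffs, the condition on types is unnecessary (Theorem~\ref{thm:HZ}). A school with $L$ reserves has exactly $2^L$ possible admission rules. If one formula is used for all schools and types, only SimRO and SimOR remain.

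Two stronger statements suggest themselves, and both are false. A priority-based DA mechanism that is verifiable under \emph{some} protocol need not follow type-based precedence orders (Example~\ref{ex:highest}). A determinate protocol that is not priority-based need not follow precedence orders, even student-specific ones (Example~\ref{ex:cardinal}).

Sections~\ref{sec:model} and~\ref{sec:verif} set up the model and define verifiability. Section~\ref{sec:results} states the results, Section~\ref{sec:limits} discusses their implications and limits, and Section~\ref{sec:conclusion} concludes. Proofs and examples are in the appendix.

\paragraph{Related Literature}
The model of cutoffs and seat types, and the notion of verifiability, are those of \citet{HZ}. They also study a rule in which students rank the open and reserved seats of a school individually. \citet{HR} fix the mechanism and study the communication that lets students verify their schools.

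The reserve-first rule goes back to \citet{HYY} and \citet{EY}. The role of precedence is studied by \citet{KS} and \citet{DKPS}, and the return of vacant reserved seats to open competition by \citet{AT}. Routing applicants through categories by individual orders is a known device. It appears in \citet{KHIY} and in \citet{PSUY}, who relate it to cutoff equilibria at one institution with fixed category sizes. Theorem~\ref{thm:precedence} combines this device with flexible open capacity. Its passage from choice rules to mechanisms is the standard argument of \citet{AB}, developed in general form by \citet{DIY25}.

For overlapping reserves, \citet{SY} and \citet{DIY26} characterize rules that maximize the use of reserved seats. The latter also derive a fixed order of two reserves from consistency axioms on choices. These papers do not require seat categories to be recoverable from cutoffs. We know of no earlier result that derives precedence orders from an unrestricted verification protocol. Our proof starts with Ramsey's theorem, used to make an arbitrary function order-invariant in the manner of \citet{Yao} and \citet{NS}.

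\section{The Model}\label{sec:model}

Fix a finite set $\M$ of \textbf{reserves} and a symbol $o$ for the open category. Fix a type space $\T\subseteq 2^{\M}$, where a \textbf{type} is the set of reserves for which a student qualifies. Fix also a pool of at least two schools. A \textbf{market} consists of:
\begin{itemize}
\item a nonempty set $S$ of schools from the pool and a finite set $I$ of students;
\item a type $T_i\in\T$ for each student $i$;
\item a positive integer score $\pi_{i,s}$ for each student and school, with no ties at any school;
\item for each school $s$, an open quota $q_s^o\ge1$ and reserve quotas $q_s^m\ge0$, $m\in\M$.
\end{itemize}
The capacity of $s$ is $Q_s=q_s^o+\sum_m q_s^m$. The school \textbf{offers} the categories with a positive quota. Each student has an arbitrary strict preference $P_i$ over $S\cup\{\emptyset\}$, with weak part $R_i$, where $\emptyset$ means being unassigned. The model of \citet{HZ} is the case in which every type is a singleton.

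\paragraph{Outcome}
An \textbf{outcome} $\mu$ assigns each student $i$ to some $\mu(i)\in S\cup\{\emptyset\}$ and gives each admitted student a category in $T_i\cup\{o\}$, which she is said to \textbf{hold}. School $s$ admits at most $Q_s$ students, of whom at most $q_s^m$ hold reserve $m$. Vacant reserved seats may therefore be used as open seats. Forgetting the categories gives a \textbf{matching}.

\paragraph{Mechanism}
A \textbf{mechanism} for a market selects an outcome at each preference profile. It is \textbf{individually rational} if $\mu(i)\mathrel{R_i}\emptyset$ always holds. It is \textbf{strategy-proof} if no student can obtain a preferred assignment in $S\cup\{\emptyset\}$ by misreporting her preference.

\section{Verifiability under an Arbitrary Protocol}\label{sec:verif}

Each school $s$ publishes a vector $c_s$ of \textbf{cutoffs}. For a reserve $m$ that it offers, $c_s^m$ is the lowest score of a holder of $m$ if there are $q_s^m$ holders, and $0$ otherwise. For a reserve that it does not offer, $c_s^m=\infty$. The open cutoff $c_s^o$ is the lowest score of a holder of $o$ if the school is full, and $0$ otherwise.

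A student of type $T$ with score $\pi$ \textbf{meets} the categories in
\[
B(T,\pi,c)=\{k\in T\cup\{o\}:\pi\ge c^k\}.
\]
A school is \textbf{achievable} for her if she meets some category there. The option $\emptyset$ is always achievable.

\begin{definition}
A \textbf{protocol} $f$ specifies for each school $s$ a function $f_s$ with $f_s(T,\pi,c)\in B(T,\pi,c)$ whenever this set is nonempty. An outcome is \textbf{$f$-verifiable} if each student $i$ is assigned to her best achievable option and, when that is a school $s$, holds category $f_s(T_i,\pi_{i,s},c_s)$. A mechanism is $f$-verifiable if all its outcomes are.
\end{definition}

The same protocol serves every market. It sees neither the other applicants nor the quotas, except that the cutoffs reveal which categories are offered.

\begin{definition}
A protocol $f$ is \textbf{determinate} if every market has an individually rational, strategy-proof, and $f$-verifiable mechanism, and any two such mechanisms select the same matching at every profile. A determinate protocol is \textbf{priority-based} if this matching is unchanged when scores are altered without changing any school's ranking. Two protocols are \textbf{equivalent} if, in every market and at every profile, their verifiable outcomes induce the same set of matchings.
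\end{definition}

Being priority-based restricts only who is admitted where. The protocol itself may use the numerical scores in any way.

Verifiability can be checked school by school. Fix a school with quotas $q$ and capacity $Q$. A \textbf{solution} for a set $A$ of applicants is a verifiable outcome of the one-school market in which the members of $A$ all want to attend. When all solutions admit the same students, we write $C(A)$ or $C_q(A)$ for this set. A school that is not full has $c^o=0$ and rejects nobody, so
\begin{equation}\label{eq:accept}
|C(A)|=\min\{Q,|A|\}.
\end{equation}
The rule $C$ is \textbf{substitutable} if $C(A')\cap A\subseteq C(A)$ whenever $A\subseteq A'$. For a matching $u$, let $A_s(u)=\{i:s\mathrel{R_i}u(i)\}$. The matching is \textbf{stable} for rules $(C_s)_{s\in S}$ if it is individually rational and each school $s$ admits exactly $C_s(A_s(u))$.

\begin{lemma}\label{lem:market}
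Fix a market and a protocol $f$. Suppose that at each school $s$ every applicant set $A$ has a solution, all solutions admit the same set $C_s(A)$, and $C_s$ is substitutable.
\begin{enumerate}
\item[(1)] The matchings induced by $f$-verifiable outcomes are exactly the stable matchings.
\item[(2)] An $f$-verifiable mechanism is strategy-proof if and only if it always selects the matching of student-proposing DA with the rules $(C_s)$.
\end{enumerate}
\end{lemma}

\section{Verifiable and Strategy-proof Mechanisms}\label{sec:results}

\subsection{Precedence Protocols}\label{sec:precedence}

\begin{definition}
A \textbf{precedence protocol} $\rhd$ specifies a linear order of $(T\cup\{o\})\cap K$ for each school, each set $K$ of offered categories, each type $T$, and each score. A student is told to expect the first category in her order that she meets. The protocol is \textbf{type-based} if the orders do not depend on the score.
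\end{definition}

Scores are distinct, so within a market every student may have her own order. The reserve-first and open-first protocols put $o$ last and first, respectively, in every order.

Fix a school and an applicant set $A$. For an integer $x\ge0$, let $\SD_x(A)$ be the following serial dictatorship. Start with $x$ open seats and $q^m$ seats of each reserve $m$. In decreasing order of score, each applicant takes the first category in her order that has a seat left, and is rejected if there is none. Let $x(A)$ be the largest $x\le Q$ for which $\SD_x(A)$ admits at most $Q$ students. Define
\[
\C^\rhd(A)=\SD_{x(A)}(A),
\]
and let $C^\rhd(A)$ be the set of students it admits.

\begin{lemma}\label{lem:SD}
Fix a precedence protocol. If $|A|<Q$, the only solution is $\SD_Q(A)$. If $|A|\ge Q$, the solutions are the assignments $\SD_x(A)$, $0\le x\le Q$, that admit exactly $Q$ students. In both cases $\C^\rhd(A)$ is a solution and every solution admits $C^\rhd(A)$. The rule $C^\rhd$ is substitutable.
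\end{lemma}

Let $\DA^\rhd$ be the mechanism that computes the DA matching $u$ for the rules $C_s^\rhd$ and assigns categories at each school $s$ according to $\C_s^\rhd(A_s(u))$.

\begin{theorem}\label{thm:precedence}
Every precedence protocol $\rhd$ is determinate, and $\DA^\rhd$ is individually rational, strategy-proof, and $\rhd$-verifiable. Any mechanism $\psi$ with these properties satisfies the following at every profile.
\begin{enumerate}
\item[(1)] It assigns the same schools as $\DA^\rhd$.
\item[(2)] No student holds an earlier category in her order under $\psi$ than under $\DA^\rhd$, and every reserve at every school has at least as many holders under $\psi$.
\item[(3)] If $o$ is last in every order, it also assigns the same categories as $\DA^\rhd$.
\end{enumerate}
\end{theorem}

With singleton types, part (3) is the reserve-first half of Theorem 2 of \citet{HZ}. When $o$ is first in every order, part (2) says that whoever holds a reserved seat under $\DA^\rhd$ holds one under $\psi$. Together with part (1), this is the open-first half. In these two cases $\DA^\rhd$ is SimRO and SimOR, respectively.

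\subsection{Characterization of Choice Rules}\label{sec:choice}

We now start from an arbitrary protocol. Determinacy restricts what it can do at a single school.

\begin{lemma}\label{lem:necessary}
If $f$ is determinate and priority-based, then at every school and for all quotas $q$:
\begin{enumerate}
\item[(i)] every applicant set $A$ has a solution, and all solutions admit the same set $C_q(A)$;
\item[(ii)] $C_q$ is substitutable;
\item[(iii)] $C_q(A)$ depends only on the types and the ranking of the applicants.
\end{enumerate}
\end{lemma}

Call a set $K\ni o$ of categories \textbf{rich} if for each $k\in K$ some type $T\in\T$ has $(T\cup\{o\})\cap K=\{k,o\}$. For $k=o$, this asks for a type that qualifies for no reserve in $K$.

\begin{proposition}\label{prop:choice}
Fix a school and a rich set $K$. Suppose that a protocol satisfies (i)--(iii) for all quotas under which the school offers exactly $K$. Then there is a unique profile $\rhd$ of orders, one for each type, such that $C_q=C_q^\rhd$ for all these quotas.
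\end{proposition}

The proof places many low-scoring students with restricted eligibility below the applicants. The number of them who are admitted reveals how many seats of each category the applicants have left over. If the category of a student depended on the cutoffs in an essential way, we could replicate her and let a few additional applicants change many admissions. Substitutability rules this out. Two situations need separate arguments: a student whose score is itself a cutoff cannot be replicated, and a vacant reserve changes the number of open seats.

\subsection{Characterization of Protocols and Mechanisms}\label{sec:main}

\begin{theorem}\label{thm:main}
Suppose that $\T$ contains the empty type and every singleton. A protocol is determinate and priority-based if and only if it is equivalent to a type-based precedence protocol $\rhd$. In that case $\rhd$ is unique, and every individually rational, strategy-proof, and verifiable mechanism assigns the same schools as $\DA^\rhd$.
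\end{theorem}

In the setting of \citet{HZ}, every type may have a reserve of its own, so the condition on $\T$ can fail. There, however, a student consults only two cutoffs. Call $f$ a \textbf{two-cutoff protocol} if, for each school $s$ and reserve $m$, the answer ``reserved'' or ``open'' given to type $\{m\}$ is a function of $(\pi,c^m,c^o)$.

\begin{theorem}\label{thm:HZ}
Suppose that $\T$ consists of the singletons and $|\M|\ge2$. A two-cutoff protocol is determinate and priority-based if and only if it is equivalent to a protocol that assigns either the reserve-first or the open-first order to each pair of a school and a type. If such a protocol uses the same function of $(\pi,c^m,c^o)$ for all schools and types, its school assignment is that of SimRO or that of SimOR.
\end{theorem}

\section{Implications and Limits}\label{sec:limits}

\paragraph{The available policies}
Under Theorem~\ref{thm:main}, a school that offers the categories $K$ has exactly
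\[
\prod_{T\in\T}\bigl(|T\cap K|+1\bigr)!
\]
admission rules to choose from. With $L$ disjoint reserves this number is $2^L$. A school may treat one group's reserve as a minimum guarantee and another group's as an addition to the open seats its members win. It gains no further rules by making the protocol depend on the values of the cutoffs.

\paragraph{Incentives}
The proof of Lemma~\ref{lem:necessary} uses only that verifiable outcomes exist in markets with at most two schools, and that at a single school they identify the admitted students from types and ranks. Under the condition on $\T$ in Theorem~\ref{thm:main}, these requirements already force precedence orders. The existence of a strategy-proof verifiable mechanism is then a consequence.

\paragraph{Neither hypothesis can be dropped}
In Example~\ref{ex:highest}, students claim the category with the highest cutoff that they meet. This protocol accepts a strategy-proof, priority-based DA mechanism that no type-based precedence protocol produces. When one school has reserves, each outcome of that mechanism follows one of the two orders of \citet{HZ}. Their theorem therefore needs the order to be the same at all profiles.

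Without the restriction to priority-based protocols, score-dependent orders become available by Theorem~\ref{thm:precedence}. Example~\ref{ex:cardinal} shows that they do not exhaust the determinate protocols.

\section{Conclusion}\label{sec:conclusion}

For rich type spaces, the priority-based protocols that single out a strategy-proof verifiable mechanism are, up to equivalence, the type-based precedence protocols. The two mechanisms of \citet{HZ} are the members of this family that treat all schools and all disjoint groups alike.

We have not classified the determinate protocols that are not priority-based, or protocols that consult the cutoffs of other schools. We also do not know how far richness can be weakened beyond Theorem~\ref{thm:HZ}. Nested reserves are a natural case to examine, since Theorem~\ref{thm:precedence} covers them and Theorem~\ref{thm:main} does not.

\appendix

\section{Proofs}

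We write $A+i$ for $A\cup\{i\}$ and $A-i$ for $A\setminus\{i\}$. A substitutable rule satisfying \eqref{eq:accept} has the following two properties.
\begin{itemize}
\item[(F1)] Adding $p$ applicants displaces at most $p$ admitted students, and no rejected student becomes admitted.
\item[(F2)] If $C(A')\subseteq A\subseteq A'$, then $C(A)=C(A')$.
\end{itemize}
For (F1), $C(A')$ is contained in $C(A)\cup(A'\setminus A)$ and is at least as large as $C(A)$. For (F2), $C(A')\subseteq C(A)$ and $|C(A)|\le|C(A')|$.

\subsection{Proofs for Section~\ref{sec:verif}}

\begin{proof}[\normalfont\textbf{Proof of Lemma~\ref{lem:market}}]
A student has her best achievable option exactly when her assignment is achievable, is weakly preferred to $\emptyset$, and no better school is achievable. The cutoffs of a school depend only on its own assignment. So an outcome with matching $u$ is verifiable if and only if it is individually rational and its restriction to each school $s$ is a solution for $A_s(u)$. This gives (1).

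For (2) we use the following results of \citet{HM}; see also \citet{AS}. Suppose that the choice rules are substitutable, satisfy (F2), and never choose fewer students from a larger set. Then DA is strategy-proof, it selects the student-optimal stable matching, and the same students are matched in every stable matching. These hypotheses hold here by \eqref{eq:accept}. This proves the ``if'' part.

Conversely, let $\psi$ be verifiable, so that its matchings are stable. If it differs from DA at a profile $P$, some student $i$ strictly prefers her DA school $s$ to her assignment under $\psi$. Let her report that only $s$ is acceptable. Since DA is strategy-proof, it still assigns her to $s$. She is therefore matched in every stable matching at the new profile, necessarily to $s$. So $\psi$ is not strategy-proof.
\end{proof}

\subsection{Proofs for Section~\ref{sec:precedence}}

\begin{proof}[\normalfont\textbf{Proof of Lemma~\ref{lem:SD}}]
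\underline{A comparison.} Let $A\subseteq A'$ and $x\ge x'$, and run $\SD_x(A)$ and $\SD_{x'}(A')$ side by side. At every moment each category has weakly more seats left in the first run. Indeed, a student in $A'\setminus A$ affects only the second run. Suppose that a student in $A$ takes $k$ in the first run. Her options in the second run are a subset of those in the first, so she either takes $k$ there too or finds it exhausted. In both cases the inequalities are preserved.

Let $G_x(A)$ be the set admitted by $\SD_x(A)$. The comparison, with a count of the seats left at the end, gives
\[
G_{x'}(A')\cap A\subseteq G_x(A),\qquad |G_x(A)|\le|G_x(A')|,\qquad |G_{x+1}(A)|\le|G_x(A)|+1 .
\]
In particular, $G_x(A)$ grows with $x$. We have $|G_0(A)|<Q$ and $|G_Q(A)|\ge\min\{Q,|A|\}$. Hence $x(A)$ is well defined and $|G_{x(A)}(A)|=\min\{Q,|A|\}$. Moreover, $x(A')\le x(A)$ by the second inequality, so the first inclusion shows that $C^\rhd$ is substitutable.

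\underline{Solutions.} Take any assignment at the school. Let $x$ be the number of open holders if the school is full, and let $x=Q$ otherwise. Start with $x$ open seats and the reserve quotas, and let the students take their assigned seats in decreasing order of score. By the definition of the cutoffs, category $k$ has a seat left at the turn of $i$ if and only if $\pi_i\ge c^k$. So the assignment is a solution if and only if it is $\SD_x(A)$ for this $x$.

A solution is full exactly when $|A|\ge Q$. A run $\SD_x(A)$ is unchanged when $x$ is lowered to the number of open seats taken, so every run that admits exactly $Q$ students is a solution. This proves the description of the solutions. Each solution has $x\le x(A)$, so it admits a subset of $C^\rhd(A)$ of the same size.
\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Theorem~\ref{thm:precedence}}]
Lemmas~\ref{lem:market} and~\ref{lem:SD} give determinacy, the properties of $\DA^\rhd$, and (1). Let $u$ be the common matching and $A=A_s(u)$. At school $s$, the mechanism $\psi$ uses $\SD_x(A)$ for some $x\le x(A)$. By the comparison above, every student has weakly more options in $\SD_{x(A)}(A)$, and every reserve ends with weakly more seats left. This is (2). If $o$ is last in every order, the assignment of reserved seats in $\SD_x(A)$ does not depend on $x$. Since the admitted set is fixed, (3) follows.
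\end{proof}

\subsection{Proofs for Section~\ref{sec:choice}}

\begin{proof}[\normalfont\textbf{Proof of Lemma~\ref{lem:necessary}}]
In a one-school market, every selection of verifiable outcomes is individually rational and strategy-proof. Determinacy therefore gives (i), and being priority-based gives (iii).

If (ii) fails at school $s$, there are a set $A$ and students $i\in A$ and $j\notin A$ with $i\notin C_q(A)$ and $i\in C_q(A+j)$. Add a school $s'$ with one open seat and no reserves, which ranks $i$ above $j$. Let $i$ prefer $s$ to $s'$, let $j$ prefer $s'$ to $s$, and let both find both schools acceptable. The other members of $A$ accept only $s$.

Consider a verifiable outcome. If $j$ is at $s'$, then $s$ admits $C_q(A)$. So $i$ is unassigned although $s'$ is achievable for her. If $j$ is not at $s'$, then $s$ admits $C_q(A+j)$, which contains $i$. So $s'$ is empty and achievable for $j$. Both cases are impossible, which contradicts determinacy.
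\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Proposition~\ref{prop:choice}}]
Let $n=|K|$, $K^r=K\setminus\{o\}$, and $E(T)=(T\cup\{o\})\cap K$. Quota vectors are positive and indexed by $K$, and $e_k$ is the $k$th unit vector. When $|A|\le Q$ everyone is admitted, so we consider only $|A|>Q$. Then $c^o>0$ in every solution.

\medskip\noindent\underline{Step 1: Reduction to lists.}
Color each set $\{a_1<\dots<a_{n+1}\}$ of positive integers by the table of the values
\[
f_s\bigl(T,a_j,(a_{j_k})_{k\in K}\bigr),\qquad T\in\T,\quad 1\le j\le n+1,\quad 0\le j_k\le n+1 .
\]
Here $a_0=0$, and the value is ``rejected'' when no category is met. There are finitely many colors. By the theorem of \citet{Ramsey}, there is an infinite set $W$ all of whose subsets of size $n+1$ have the same color. Every smaller subset of $W$ is an initial segment of such a subset. Hence, for scores and cutoffs in $W\cup\{0\}$, the protocol depends only on the type and on the relative order of the score, the cutoffs, and $0$.

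By (iii), it suffices to consider scores in $W$. We can then describe an applicant set as a \emph{list} of types in decreasing order of score, and insert students anywhere in a list. Concatenation is written by juxtaposition.

In a solution, category $k$ is \emph{filled} if $c^k>0$ and \emph{vacant} otherwise. The holder with score $c^k$ is \emph{marginal}. The following operation is immediate from the definition of the cutoffs.

\begin{quote}
\emph{Editing.} Take a solution. Insert any students and delete any non-marginal students. Keep the remaining students' assignments, and assign the newcomers by the protocol, with the cutoffs still located at the same marginal students. The result is a solution for every positive quota vector whose total is the number of admitted students, in which each filled reserve has a quota equal to its number of holders and each vacant reserve has a larger quota than its number of holders.
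\end{quote}

\noindent\underline{Step 2: Test problems.}
For each $k\in K$, fix a type $T$ with $E(T)=\{k,o\}$ and call students of this type \emph{$k$-fillers}. A \emph{$k$-block} is a run of $k$-fillers, and it is \emph{long} if it has more than $Q$ members. Fix an ordering of $K$ that starts with $o$. For $N\subseteq K^r$, an \emph{$N$-tail} consists of one long $k$-block for each $k\in K\setminus N$, in this ordering.

Consider a solution for a list $HF$, where $F$ is an $N$-tail. Some member of the $o$-block is rejected, so the fillers in later blocks can hold only their own reserves. Each block has rejected members, so every category outside $N$ is filled. Lengthening a block adds only rejected students, and we do so without mention whenever the quotas grow.

Call $(q,HF)$ an \emph{$N$-problem} if, for each $m\in N$, the quota $q^m$ exceeds the number of students who qualify for $m$. In its solutions the vacant categories are exactly those in $N$. For $k\notin N$, let $r^k$ be the number of admitted $k$-fillers in the tail, and call $k$ \emph{closed} if $r^k=0$. The set $D$ of closed categories is determined by the admitted set. The marginal student of a closed category lies in $H$. That of any other filled category is its last admitted filler. By editing at the top of a block, we can change a positive $r^k$ to any other positive number, provided that the adjusted quotas are positive.

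The \emph{state} $\sigma$ of a solution consists of $D$ and the order of the cutoffs of the categories in $D$. An \emph{$N$-state} is the state of some solution of some $N$-problem. The state determines the order of all cutoffs. So it determines the category $\lambda(\sigma,T)\in E(T)\setminus D$ that the protocol gives to a type-$T$ student inserted between $H$ and $F$. If $E(T)\subseteq D$, she is rejected.

\begin{claim}\label{cl:one}
Let $(q,HF)$ and $(q,HiF)$ be $N$-problems, where $i$ has type $T$. Take a solution of the first, with admitted set $X$, state $\sigma$, and closed set $D$. Suppose that $\lambda=\lambda(\sigma,T)$ is defined. Put $k=\lambda$ if $\lambda\notin N$, and $k=o$ if $\lambda\in N$. If $k\notin D$, then $C_q(HiF)=X+i-z$, where $z$ is the last admitted $k$-filler.
\end{claim}

Suppose first that $r^k\ge2$. Insert $i$ and reduce $r^k$ by one. The number admitted and the number of holders of each filled reserve are unchanged, and the reserves in $N$ stay vacant. This is a solution of $(q,HiF)$ that admits $X+i-z$.

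Now let $r^k=1$, and suppose that $C_q(HiF)$ contains a $k$-filler of the tail. By editing, $C_{q+e_k}(HiF)$ contains at least two. Also by editing, $(q+e_k,HF)$ has a solution in state $\sigma$ with $r^k=2$. By the case already proved, $C_{q+e_k}(HiF)$ then contains exactly one, a contradiction. So $z$ is displaced when $i$ is added. By (F1) nobody else is, and \eqref{eq:accept} gives the claim.

\medskip\noindent\underline{Step 3: Construction of the orders.}

\begin{claim}\label{cl:orders}
For each type $T$ there is an order of $E(T)$ with the following property. For every $\emptyset$-state $\sigma$ with closed set $D\not\supseteq E(T)$, the category $\lambda(\sigma,T)$ is the first one outside $D$.
\end{claim}

Let $\sigma$ and $\sigma'$ be $\emptyset$-states with closed sets $D\subseteq D'$, and suppose that $\lambda=\lambda(\sigma,T)\notin D'$. We first show that $\lambda(\sigma',T)=\lambda$.

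Take solutions in the two states, and let $Z$ and $Z'$ be the lists of the marginal students of their closed categories. Fix $L>n$. Put $q^k=1$ for $k\in D'$ and $q^k=L+1$ otherwise. Editing gives a solution of $(q,ZT^LF)$ in state $\sigma$ and a solution of $(q,Z'T^LF)$ in state $\sigma'$, where $T^L$ denotes $L$ students of type $T$. In the first, these students hold $\lambda$, so one $\lambda$-filler of the tail is admitted. If $\lambda(\sigma',T)\ne\lambda$, the second admits $L+1$ of them. By substitutability, $C_q(T^LF)$ then contains at least $L+1$ of them. Adding $Z$ displaces at most $n$ by (F1), so $L+1-n\le1$, a contradiction.

Next we construct $\emptyset$-states $\sigma_0,\sigma_1,\dots$ with closed sets $D_j=\{t_1,\dots,t_j\}\subseteq E(T)$. The state $\sigma_0$, with $D_0$ empty, comes from an empty $H$. If $D_j\neq E(T)$, let $t_{j+1}=\lambda(\sigma_j,T)$. Edit a solution in state $\sigma_j$ so that $r^{t_{j+1}}=1$, and add a student of type $T$ just above the tail. By Claim~\ref{cl:one}, the new problem has closed set $D_{j+1}$. Let $\sigma_{j+1}$ be the state of one of its solutions.

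This produces an order $t_1,t_2,\dots$ of $E(T)$. Let $\sigma$ have closed set $D$, and let $t_{j+1}$ be the first category outside $D$. Then $D_j\subseteq D$, and the preceding argument gives $\lambda(\sigma,T)=\lambda(\sigma_j,T)=t_{j+1}$. This proves the claim.

Let $\rhd$ be the profile of these orders, and let $t(D,T)$ be the first category outside $D$ in the order of $T$.

\medskip\noindent\underline{Step 4: From states to admitted sets.}
Call $N$ \emph{aligned} if, for every $N$-state $\sigma$ with closed set $D$ and every $T$ with $E(T)\not\subseteq D$, the categories $\lambda(\sigma,T)$ and $t(D,T)$ are equal or both lie in $N\cup\{o\}$. By Claim~\ref{cl:orders}, $\emptyset$ is aligned.

\begin{claim}\label{cl:rec}
If $N$ is aligned, then $C$ and $C^\rhd$ agree on all $N$-problems.
\end{claim}

We give a recursion on the length of $H$ that determines the admitted set. If $H$ is empty, then $r^m=q^m$ for $m\in K^r\setminus N$, and the other seats go to $o$-fillers. Now consider an $N$-problem $(q,HiF)$, where $i$ has type $T$. Let $X=C_q(HF)$, let $D$ be its closed set, and write $t=t(D,T)$ when this is defined.
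\begin{enumerate}
\item[(a)] If $E(T)\subseteq D$, then $C_q(HiF)=X$.
\item[(b)] If $t\in K^r\setminus N$, then $i$ replaces the last admitted $t$-filler.
\item[(c)] If $t\in N\cup\{o\}$ and $o\notin D$, then $i$ replaces the last admitted $o$-filler.
\item[(d)] If $t\in N$ and $o\in D$, then $C_q(HiF)=C_{q-e_t}(HF)+i$.
\end{enumerate}
Case (a) follows by editing. Cases (b) and (c) follow from alignment and Claim~\ref{cl:one}.

For (d), note that $(q-e_t,HF)$ is an $N$-problem, because $i$ qualifies for $t$. Take a solution of it, with admitted set $X'$, state $\sigma'$, and closed set $D'$. Insert an $o$-filler $w$ at the top of the list. By editing, $C_q(wHF)=X'+w$. Substitutability gives $X'\subseteq X$, and hence $D\subseteq D'$. Since $t\in N$ is never closed, $t(D',T)=t$. By alignment, and because $o\in D'$, we have $\lambda(\sigma',T)\in N$. Inserting $i$ into the solution of $(q-e_t,HF)$ therefore gives a solution of $(q,HiF)$, which proves (d).

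By Lemma~\ref{lem:SD}, the protocol $\rhd$ also satisfies (i)--(iii). It depends only on relative order, and for it $\lambda(\sigma,T)=t(D,T)$. So $C^\rhd$ obeys the same recursion, and the claim follows.

\medskip\noindent\underline{Step 5: Vacant reserves.}

\begin{claim}\label{cl:vacant}
Every $N\subseteq K^r$ is aligned.
\end{claim}

Let $N\ne\emptyset$ and $J=K^r\setminus N$. Fix an $N$-state $\sigma$ with closed set $D$ and a type $T$ with $E(T)\not\subseteq D$. Write $\lambda=\lambda(\sigma,T)$ and $t=t(D,T)$. We must show that $\lambda=t$ whenever one of them lies in $J$.

Fix $L>n(n+2)$. Take a solution in state $\sigma$, and let $Z$ list the marginal students of its closed categories. Edit it into a solution for the list
\[
A=U\,Z\,G\,T^L\,F .
\]
If $o\notin D$, then $U$ and $G$ are empty. If $o\in D$, they are $o$-blocks; the members of $U$ are admitted and those of $G$ are rejected. We call the students in $T^L$ the \emph{copies}. They hold $\lambda$.

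Choose $q^k=1$ for $k\in K^r\cap D$ and $q^k=2L$ for $k\in K^r\setminus D$. For $k\in J\setminus D$ this means that $r^k=L$ if $k=\lambda$, and $r^k=2L$ otherwise. If $o\notin D$, take $r^o$ so large that $q^o\ge2L$. If $o\in D$, take $U$ so large that $q^o\ge1$, and then make $G$ long. Since $L+n<2L$, the pair $(q,A)$ is an $N$-problem.

Let $A^+$ be obtained from $A$ by inserting a long $m$-block for each $m\in N$ at its place in the tail. Let $q'$ be obtained from $q$ by lowering $q^m$ to $n+1$ for every $m\in N$ and adding the freed seats to the open quota. Both $(q,A^+)$ and $(q',A^+)$ are $\emptyset$-problems. By Claims~\ref{cl:orders} and~\ref{cl:rec}, their admitted sets are given by the serial dictatorship for $\rhd$, with as many open seats as the open quota.

Consider either of these two runs, and suppose that the quota of $t$ in it is at least $2L$. Then $t$ does not run out before the tail. If $o\in D$, the block $G$ exhausts the open seats before the copies choose. So each copy takes either $t$ or one of the at most $n$ seats of the reserves in $D$. Consequently:
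\begin{itemize}
\item[$(*)$] at least $L-n$ copies take $t$, and each reserve outside $D\cup\{t\}$ gives at most $n$ seats to students above the tail.
\end{itemize}

\emph{Suppose that $\lambda\in J$ and $t\ne\lambda$.} The set $C_q(A)$ contains $L$ of the $\lambda$-fillers in the tail. By $(*)$, the set $C_q(A^+)$ contains at least $2L-n>L$ of them. This contradicts substitutability.

\emph{Suppose that $t\in J$ and $\lambda\notin J$.} The set $C_q(A)$ contains $2L$ of the $t$-fillers in the tail. By $(*)$, the set $C_{q'}(A^+)$ contains at most $L+n$ of them. It also contains between $1$ and $n+1$ members of the $m$-block, for each $m\in N$. By (F2), deleting the rejected members of these blocks does not change the admitted set. The resulting list exceeds $A$ by at most $n(n+1)$ students. By (F1), the number of $t$-fillers of the tail in $C_{q'}(A)$ is therefore at most
\[
L+n+n(n+1)<2L .
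\]
Take a solution of $(q',A)$. If every reserve in $N$ is vacant in it, then it is also a solution of $(q,A)$. It must then admit $2L$ of these fillers, which is a contradiction. So some $m\in N$ is filled, and its marginal student lies above the tail. A long $m$-block inserted in the tail is then rejected entirely. By substitutability it is also rejected entirely in $(q',A^+)$. This is again a contradiction, and the claim is proved.

\medskip\noindent\underline{Step 6: Arbitrary problems.}
Appending a long $o$-block to a list with more than $Q$ members changes neither $C_q$ nor $C_q^\rhd$. So it suffices to show that $C_q(A)=C_q^\rhd(A)$ for all $q$ and all lists $A$ that end with an $N$-tail. We use induction on $|N|$. Take one solution of $(q,A)$ under $f$ and one under $\rhd$.

Suppose that some $m\in N$ is filled in one of the two solutions. Insert a long $m$-block in the tail, and call the new list $A^+$. The new students are rejected in that solution. By induction $C_q(A^+)=C_q^\rhd(A^+)$, so this common set is contained in $A$. Applying (F2) to both rules gives $C_q(A)=C_q^\rhd(A)$.

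Otherwise, every reserve in $N$ is vacant in both solutions. Raise each quota $q^m$, $m\in N$, by $|A|$, and insert $|N|\,|A|$ $o$-fillers at the top of the list. By editing, both solutions extend to the new problem, with the new students admitted. The new problem is an $N$-problem. By Claims~\ref{cl:rec} and~\ref{cl:vacant}, the two solutions admit the same students.

Finally, the orders are unique. Set every quota equal to one and take the list $T^jF$, where $F$ is an $\emptyset$-tail and $j\le|E(T)|$. Under $C^\rhd$, the closed categories are the first $j$ in the order of $T$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:main}}

\begin{proof}[\normalfont\textbf{Proof of Theorem~\ref{thm:main}}]
Let $f$ be determinate and priority-based. Every set of offered categories is rich. By Lemma~\ref{lem:necessary} and Proposition~\ref{prop:choice}, there is a unique type-based precedence protocol $\rhd$ with $C_q=C_q^\rhd$ at every school and for all quotas. By Lemma~\ref{lem:market}, the protocols $f$ and $\rhd$ are equivalent, and every strategy-proof $f$-verifiable mechanism selects the matching of $\DA^\rhd$.

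Conversely, let $f$ be equivalent to a type-based precedence protocol $\rhd$. A mechanism that is verifiable under one of the two protocols can be made verifiable under the other by changing only the categories. So $f$ is determinate by Theorem~\ref{thm:precedence}. Its matching is that of $\DA^\rhd$, which depends only on types, quotas, rankings, and preferences.
\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Theorem~\ref{thm:HZ}}]
The ``if'' part follows as in Theorem~\ref{thm:main}. For the converse, fix a school. For each $m$, the set $\{m,o\}$ is rich, because $|\M|\ge2$. Lemma~\ref{lem:necessary} and Proposition~\ref{prop:choice} give an order of $\{m,o\}$ for type $\{m\}$ such that $C_q=C_q^\rhd$ whenever $m$ is the only reserve offered. Let $\rhd$ use this order for type $\{m\}$ whenever $m$ is offered. By Lemma~\ref{lem:market}, it remains to show that $C_q(A)=C_q^\rhd(A)$ for all quotas and all $|A|>Q$.

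By (iii), we may assume that all scores are multiples of $3$. Take an $f$-solution with admitted set $X$, and let $w$ be its marginal open holder. For each offered reserve $m$, form a problem in which only $m$ is offered. Its applicants are the type-$\{m\}$ members of $A$, the open holders of the other types, and two new students of another type with scores $\pi_w+1$ and $\pi_w-1$.

Keep the old assignments, give the first new student an open seat, and reject the second. Keep the quota $q^m$, and let the capacity be the number admitted. The open quota is positive, since the original number of open holders exceeds the number of vacant reserved seats. The cutoffs $c^m$ and $c^o$ are unchanged. Because $f$ is a two-cutoff protocol, this is an $f$-solution of the new problem.

Hence the new problem has a $\rhd$-solution with the same admitted set. The two new students force its open cutoff to be $\pi_w$ or $\pi_w+1$. The cutoff is $\pi_w$ unless $w$ has type $\{m\}$, since otherwise $w$ is admitted and can hold only an open seat. Let $\theta$ be this cutoff in the problem for the type of $w$, and let $\theta=\pi_w$ if her reserve is not offered.

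Return to $A$. Give each applicant whose reserve is offered her assignment in the corresponding $\rhd$-solution. Give open seats to the remaining members of $X$. No applicant other than $w$ distinguishes between the thresholds $\pi_w$ and $\pi_w+1$. So each applicant takes the first option in her order, where $o$ is available exactly to scores at least $\theta$ and her reserve is available as long as it has a seat left. This assignment is $\SD_x(A)$, with $x$ the number of its open holders. It admits $X$, which has $Q$ members. By Lemma~\ref{lem:SD}, $X=C_q^\rhd(A)$.

If the same function is used for all schools and types, the problems with one reserve have the same solutions for all of them. By uniqueness, the orders coincide. So $\rhd$ is the reserve-first or the open-first protocol.
\end{proof}

\section{Examples}

\begin{example}[Determinacy cannot be dropped]\label{ex:highest}
Let $\M=\{m\}$ and $\T=\{\emptyset,\{m\}\}$. Let the protocol $h$ select the category with the highest cutoff among those the student meets, choosing $o$ in a tie. In an open-first solution, $c^m\le c^o$ whenever $m$ is offered. So every open-first solution is an $h$-solution.

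For the quotas $(q^o,q^m)=(2,1)$, define $C'$ as follows. Admit the best applicant, then the best remaining applicant of type $\{m\}$ if there is one, and fill the remaining seats by rank. This is a slot-specific rule \citep{KS}. It is substitutable, because the pool left after each seat can only grow when applicants are added, and it satisfies \eqref{eq:accept}.

We check that $C'(A)$ is always admitted by some $h$-solution. It is the open-first set if $|A|\le3$, if neither of the top two applicants has type $\{m\}$, or if the first has type $\{m\}$, the second does not, and a later applicant does. In all other cases it consists of the top three, and one of the top two has type $\{m\}$. Give the reserved seat to the best such applicant and open seats to the other two. Then $c^m>c^o$, and this is both an $h$-solution and a reserve-first solution.

Run DA with $C'$ at schools with quotas $(2,1)$ and with the open-first rule elsewhere, and assign categories as above. The mechanism is individually rational, strategy-proof, and $h$-verifiable, and it depends on scores only through rankings. Its choices from two lists, by position in the list, are as follows.
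\begin{center}
\begin{tabular}{c|ccc}
List of types & $C'$ & Reserve-first & Open-first\\ \hline
$\{m\},\{m\},\emptyset,\{m\}$ & $1,2,3$ & $1,2,3$ & $1,2,4$\\
$\{m\},\emptyset,\emptyset,\{m\}$ & $1,2,4$ & $1,2,3$ & $1,2,4$
\end{tabular}
\end{center}
So it agrees with neither type-based precedence protocol.
\end{example}

\begin{example}[A determinate protocol that follows no precedence orders]\label{ex:cardinal}
Let $\M=\{a,b\}$ and $\T=\{\emptyset,\{a\},\{b\}\}$. Everyone uses the reserve-first order, with one exception: a student of type $\{b\}$ with score $10$ uses the open-first order when $c^a=0$. Let $\rhd$ be the reserve-first protocol, and let $\rhd'$ differ from it by making this student open-first.

In any solution, $c^a=0$ exactly when fewer than $q^a$ applicants have type $\{a\}$. The solutions are those of $\rhd'$ in this case and those of $\rhd$ otherwise. So solutions exist and admit a unique set $C(A)$.

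For substitutability, by Lemma~\ref{lem:SD} we need only consider adding the $q^a$th applicant $z$ of type $\{a\}$ to a set $A$ with $|A|>Q$. Let $x=x(A)$ under $\rhd'$. Compare $\SD_x(A)$ under $\rhd'$ with $\SD_{x-1}(A+z)$ under $\rhd$. In both runs all students of type $\{a\}$ take reserved seats. Until the exceptional student's turn, the second run has as many $b$-seats left as the first, and one open seat fewer unless both have none. After her turn it has weakly fewer seats of both kinds, and this persists. So the second run admits a subset of $C(A)+z$. It uses all its $x-1$ open seats, one more $a$-seat than the first run, and at least as many $b$-seats. It thus admits at least $Q$ students, and so its admitted set contains $C(A+z)$. Hence $C$ is substitutable, and the protocol is determinate by Lemma~\ref{lem:market}.

Now set all three quotas equal to one. Let $i,g,g',j,z$ have scores $10,9,8,7,6$ and types $\{b\},\emptyset,\emptyset,\{b\},\{a\}$. The protocol admits $\{i,g,j\}$ when $z$ is absent and $\{i,g,z\}$ when she is present. A precedence protocol in which $i$ is reserve-first admits $\{i,g,g'\}$ in the first case. One in which she is open-first admits $\{i,j,z\}$ in the second. So the protocol is not equivalent to any precedence protocol.
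\end{example}

\end{document}
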